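\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Db}{\mathrm{D}^{b}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
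\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\title[Geometric components for homogeneous varieties]{Geometric Components of Derived Categories of Homogeneous Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all smooth projective varieties whose derived category embeds into the derived category of a compact Hermitian symmetric space, or of an adjoint or coadjoint variety, $G/P$. They are exactly the varieties $G/Q$ with $Q\supset P$. In particular, the only such varieties for a Grassmannian are the point and the Grassmannian itself.
\end{abstract}

\maketitle

\section{Introduction}

Semiorthogonal decompositions often reveal one variety inside another. The derived category of a projective bundle contains that of its base, and the derived category of a blow-up contains that of its center. We say that a connected smooth projective variety $Y$ is a \emph{geometric component} of a smooth projective variety $X$ if there is a fully faithful exact functor
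\begin{equation*}
\Db(Y)\longrightarrow \Db(X)
\end{equation*}
between the bounded derived categories of coherent sheaves. We work over $\CC$.

For rational homogeneous varieties $G/P$ most of the effort has gone into constructing decompositions into points, that is, full exceptional collections. After the work of Beilinson~\cite{Be} and Kapranov~\cite{Ka}, many cases were treated one at a time; see~\cite{KP} and Guseva's paper~\cite{Gu} on $\IGr(3,8)$. Samokhin and van der Kallen~\cite{SvdK} have now constructed a full exceptional collection on every $G/P$. Much less is known about the other decompositions of these categories, and the first question is the following.

\begin{question}\label{question}
What are the geometric components of $G/P$?
\end{question}

The varieties $G/Q$ with $Q\supset P$ are geometric components, by pullback, and it is natural to expect more. For instance, the motive of $\Gr(k,n)$ is the sum of the motive of $\Gr(k,n-1)$ and a twist of that of $\Gr(k-1,n-1)$, so additive invariants do not exclude the smaller Grassmannians. Moreover, Orlov~\cite{Or16} showed that any variety with a full exceptional collection is a geometric component of some tower of projective bundles. In the opposite direction, Pirozhkov~\cite{Pi} classified all admissible subcategories of $\Db(\PP^2)$, which answers the question for the plane. Belmans and Raedschelders~\cite{BR} used the Euler form to obstruct embeddings into derived categories of surfaces.

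We answer Question~\ref{question} for two classes of varieties, which together involve all Dynkin types (the numbering of simple roots is that of Bourbaki):
\begin{itemize}
\item compact Hermitian symmetric spaces. These are the products of \emph{cominuscule} varieties, namely of Grassmannians $\Gr(k,n)$, quadrics, Lagrangian Grassmannians $\IGr(n,2n)$, spinor varieties, $E_6/P_1$ and $E_7/P_7$;
\item \emph{adjoint} and \emph{coadjoint} varieties. This adds $\IGr(2,2n)$, $\OGr(2,n)$, $\Fl(1,n-1;n)$, $G_2/P_2$, $F_4/P_1$, $F_4/P_4$, $E_6/P_2$, $E_7/P_1$ and $E_8/P_8$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $X=G/P$ be a product of cominuscule varieties, an adjoint variety, or a coadjoint variety. Let $Y$ be a connected smooth projective variety. A fully faithful exact functor $\Db(Y)\to\Db(X)$ exists if and only if
\begin{equation*}
Y\cong G/Q\qquad\text{for a parabolic subgroup}\quad P\subset Q\subset G.
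\end{equation*}
In particular, if $X$ has Picard rank one, then its only geometric components are the point and $X$.
\end{theorem}

Thus not even $\Db(\PP^1)$ embeds into the derived category of a Grassmannian of dimension at least two. Some assumption on $X$ is necessary: the conclusion fails for the variety of complete flags in $\CC^5$, see Example~\ref{ex:flags}.

The proof has three steps. First, we show that an embedding forces $G$ to act on $Y$ and is equivariant for this action. Second, we compare the equivariant Euler forms of $Y$ and $X$, evaluated at elements of a compact maximal torus. For the varieties in the theorem there is an open set of such elements on which the form of $X$ has positive definite real part. On this set, the argument of the self-pairing of a torus-fixed point of $Y$ is an affine function whose slope is the weight of $\omega_Y^{-1}$ at the point. Positivity restricts the values of this function, and hence bounds the weights of $\omega_Y^{-1}$ by those of $\omega_X^{-1}$. Third, we show that this bound leaves no room for a normal direction to a suitable closed orbit in $Y$.

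The idea of evaluating the equivariant Euler form at a torus element where it is positive is due to Polishchuk~\cite{Po}. For Grassmannians, quadrics and some other varieties he found elements of finite order at which the form is Hermitian, and he deduced congruences for exceptional objects. The element $\theta_0$ of Lemma~\ref{lem:cominuscule} is of this kind. We add two things: we apply the form to skyscraper sheaves, and we let the torus element vary, so that the form is no longer Hermitian. The first step of the proof adapts ideas of Kawatani and Okawa~\cite{KO} on the rigidity of semiorthogonal decompositions, of Rouquier~\cite{Ro} on connected groups of autoequivalences, and of~\cite[Lemma~2.2]{Po}.

The same positivity also restricts some noncommutative components.

\begin{theorem}\label{thm:cy}
Let $X$ be as in Theorem~\textup{\ref{thm:main}}, and let $\cA\subset\Db(X)$ be a fractional Calabi--Yau subcategory generated by an exceptional collection $(E_1,\dots,E_r)$. Then the symmetrized Euler form on $K_0(\cA)$ is positive definite, so $K_0(\cA)$ is a sum of root lattices of types $A$, $D$, $E$. If $X$ is a product of cominuscule varieties, then $\chi(E_i,E_j)=0$ for all $i\ne j$.
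\end{theorem}

Kuznetsov and Smirnov~\cite{KS1,KS2} predicted that residual categories are generated by completely orthogonal exceptional objects for Grassmannians, and are derived categories of Dynkin quivers for coadjoint varieties. Theorem~\ref{thm:cy} shows that, numerically, this behavior is forced on every fractional Calabi--Yau subcategory generated by an exceptional collection.

These results have limits. We do not classify all admissible subcategories, and the method cannot detect phantoms. Question~\ref{question} remains open for other homogeneous varieties, including $\IGr(3,8)$. We also do not settle the conjecture, recalled in~\cite{Gu}, that every $G/P$ has a full exceptional collection of vector bundles.

Section~\ref{sec:prelim} contains the notation and the standard results that we use. In Section~\ref{sec:action} we construct the group action on a geometric component. In Section~\ref{sec:phases} we find the torus elements at which the Euler form of $X$ is positive. Theorem~\ref{thm:main} is proved in Section~\ref{sec:classification}. Section~\ref{sec:applications} contains a corollary, the example of complete flags, and the proof of Theorem~\ref{thm:cy}.

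\section{Preliminaries}\label{sec:prelim}

All functors between derived categories are exact and $\CC$-linear. Pullbacks, pushforwards and restrictions are derived. Throughout, $G$ is a connected, simply connected semisimple group and $T\subset G$ is a maximal torus. Recall that $G$ is a rational affine variety, that $\Pic(G)=0$, and that all invertible functions on $G$ are constant.

\subsection{Kernels}

A full triangulated subcategory is \textbf{admissible} if its inclusion has both adjoints. We use the following three results.

\begin{theorem}[{Orlov; see \cite[Theorem~5.14 and Corollary~7.4]{Hu}}]\label{thm:orlov}
Let $\Phi\colon\Db(Y)\to\Db(X)$ be a fully faithful functor, where $X$ and $Y$ are smooth and projective. Then $\Phi$ is a Fourier--Mukai functor, and its kernel $\cK\in\Db(Y\times X)$ is unique up to isomorphism. In particular, $\Phi$ has both adjoints, and they are Fourier--Mukai functors. The induced functor $\Db(Y\times Y)\to\Db(Y\times X)$ is fully faithful.
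\end{theorem}

The last functor takes the structure sheaf of the diagonal to $\cK$. So for connected $Y$ we have
\begin{equation}\label{eq:simple}
\Hom(\cK,\cK)=\CC.
\end{equation}

By a \textbf{skyscraper} we mean the structure sheaf $\cO_y$ of a closed point, placed in degree zero.

\begin{lemma}[{cf.\ \cite[Lemma~3.31 and Corollary~5.23]{Hu}}]\label{lem:family}
Let $S$ be a smooth variety, $Y$ a smooth projective variety, and $\cF\in\Db(S\times Y)$. The set of $s\in S$ for which $\cF|_{\{s\}\times Y}$ is a skyscraper is open. Over this set, $\cF$ is a line bundle on the graph of a morphism to $Y$.
\end{lemma}

\begin{proof}
If $\cF|_{\{s\}\times Y}$ is a sheaf, then $\cF$ is a flat family of sheaves over a neighborhood of $s$. This follows from Nakayama's lemma, the local criterion of flatness, and the properness of $Y$. The Hilbert polynomial is locally constant in a flat family, which gives the openness. Over the locus where the fibers are skyscrapers, the support of $\cF$ is finite over $S$ and the pushforward of $\cF$ to $S$ is a line bundle. The structure sheaf of the schematic support acts faithfully on this line bundle, so the support maps isomorphically to the base.
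\end{proof}

\begin{theorem}[{Elagin \cite[Section~9]{El}}]\label{thm:elagin}
Let a reductive group $H$ act on a smooth projective variety $Z$, and let $a,\mathrm{pr}\colon H\times Z\to Z$ be the action and the projection. If $\cK\in\Db(Z)$ admits an isomorphism $\mathrm{pr}^*\cK\cong a^*\cK$ satisfying the cocycle condition in $\Db(H\times H\times Z)$, then $\cK$ lifts to the derived category of $H$-equivariant sheaves.
\end{theorem}

\subsection{The equivariant Euler form}

Let $\ft$ be the real vector space spanned by the cocharacters of $T$. We regard weights as linear functions on $\ft$. A vector $\theta\in\ft$ defines an element $t_\theta\in T$, which acts on a vector of weight $\nu$ by $e^{2\pi i\nu(\theta)}$.

Let $Z$ be a smooth projective $T$-variety. For equivariant complexes $E$ and $F$ on $Z$ set
\begin{equation*}
\chi_\theta(E,F):=\sum_j(-1)^j\tr\bigl(t_\theta,\Ext^j(E,F)\bigr),
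\end{equation*}
where the $\Ext$-groups are taken in $\Db(Z)$. For a fixed point $z\in Z^T$, not necessarily isolated, let $\Pi_z$ be the multiset of weights of the tangent space at $z$, and set
\begin{equation*}
\lambda_z:=\sum_{\nu\in\Pi_z}\nu,
\qquad
\delta_z(\theta):=\prod_{\nu\in\Pi_z}\bigl(1-e^{2\pi i\nu(\theta)}\bigr).
\end{equation*}
Thus $\lambda_z$ is the weight of $\omega_Z^{-1}$ at $z$. Since $\Ext^\bullet(\cO_z,\cO_z)$ is the exterior algebra of the tangent space, we have
\begin{equation}\label{eq:point}
\chi_\theta(\cO_z,\cO_z)=\delta_z(\theta),
\qquad
\chi_\theta(\cO_Z,\cO_z)=1.
\end{equation}

Let $E_z(\theta)$ be the alternating trace of $t_\theta$ on the derived fiber of $E$ at $z$. If $Z^T$ is finite and all $\delta_z(\theta)$ are nonzero, the Lefschetz fixed point formula~\cite{Ni} gives
\begin{equation}\label{eq:lefschetz}
\chi_\theta(E,F)=\sum_{z\in Z^T}\overline{E_z(\theta)}\,F_z(\theta)\,\frac{\delta_z(\theta)}{|\delta_z(\theta)|^2}.
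\end{equation}

\begin{definition}
A vector $\theta\in\ft$ is \textbf{positive} for $Z$ if $\operatorname{Re}\delta_z(\theta)>0$ for all $z\in Z^T$. In this case the \textbf{phase} of a fixed point $z$ is
\begin{equation*}
\psi_z(\theta):=\tfrac1\pi\arg\delta_z(\theta)\in\bigl(-\tfrac12,\tfrac12\bigr).
\end{equation*}
\end{definition}

If a positive vector exists, then no $\Pi_z$ contains the zero weight, so $Z^T$ is finite.

\begin{lemma}\label{lem:affine}
The function $\psi_z(\theta)-\lambda_z(\theta)$ is constant on any connected set of vectors positive for $Z$.
\end{lemma}

\begin{proof}
By the identity
\begin{equation}\label{eq:sine}
1-e^{2\pi is}=2\sin(\pi s)\,e^{\pi i(s-1/2)},
\end{equation}
the continuous function $\psi_z(\theta)-\lambda_z(\theta)+\frac12\dim Z$ takes integer values.
\end{proof}

\subsection{Homogeneous varieties}

Let $R\supset R^+$ be the sets of roots and positive roots, $\alpha_i$ the simple roots, and $W$ the Weyl group. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. We write $\sgn\beta=\pm1$ according as the root $\beta$ is positive or negative. A vector $\xi\in\ft$ is \textbf{dominant} if all $\alpha_i(\xi)\ge0$, and \textbf{strictly dominant} if all $\alpha_i(\xi)>0$.

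Let $B\supset T$ be the Borel subgroup whose roots are negative. For a parabolic subgroup $P\supset B$, let $W_P$ be the Weyl group of its Levi factor, and let $R_P^+$ be the set of positive roots that are not roots of the Levi factor. The $T$-fixed points of $G/P$ are the points $p=wP$ with $w\in W$, and
\begin{equation*}
\Pi_p=wR_P^+,\qquad \lambda_p=w\kappa_P,\qquad\text{where}\quad \kappa_P:=\sum_{\beta\in R_P^+}\beta .
\end{equation*}
The weight $\kappa_P$ is dominant.

Suppose that $G$ is simple, with highest root $\alpha_0$. The variety $G/P$ is \textbf{cominuscule} if there is a dominant coweight $\mu\ne0$ such that $\beta(\mu)\in\{0,\pm1\}$ for all roots $\beta$ and $R_P^+=\{\beta\in R\mid\beta(\mu)=1\}$. It is \textbf{adjoint}, respectively \textbf{coadjoint}, if
\begin{equation*}
R_P^+=\{\beta\in R\mid(\beta,\gamma_0)>0\},
\end{equation*}
where $\gamma_0$ is the highest root, respectively the highest short root. We normalize the invariant scalar product by $(\alpha_0,\alpha_0)=2$ and use it to identify $\ft$ with its dual. The Coxeter number $h$ and the dual Coxeter number $h^\vee$ satisfy the standard identities
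\begin{equation}\label{eq:coxeter}
\alpha_0(\rho^\vee)=h-1,\qquad(\alpha_0,\rho)=h^\vee-1,\qquad
\sum_{\beta\in R^+}\beta(x)\beta(x')=h^\vee\cdot(x,x').
\end{equation}

\section{The group action on a geometric component}\label{sec:action}

In this section $X$ is any smooth projective variety with an action of $G$. We will use twice the following fact: a nonempty open subset $U\subset G$ closed under multiplication is equal to $G$. Indeed, $U$ meets $gU^{-1}$ for every $g\in G$.

\begin{lemma}\label{lem:invariant}
Every admissible subcategory $\cA\subset\Db(X)$ is preserved by $G$.
\end{lemma}

\begin{proof}
Projecting a classical generator of $\Db(X)$, we obtain classical generators $A$ of $\cA$ and $A'$ of $\cA^\perp$. Since $\cA={}^\perp(\cA^\perp)$, we have
\begin{equation*}
\{g\in G\mid g_*\cA\subset\cA\}=\{g\in G\mid\Ext^\bullet(g_*A,A')=0\}.
\end{equation*}
The left side contains the identity and is closed under multiplication. The right side is open by semicontinuity.
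\end{proof}

\begin{proposition}\label{prop:action}
Let $Y$ be a connected smooth projective variety and $\Phi\colon\Db(Y)\to\Db(X)$ a fully faithful functor. There is an algebraic action of $G$ on $Y$ such that the kernel $\cK$ of $\Phi$ lifts to a $G$-equivariant complex on $Y\times X$.
\end{proposition}

\begin{proof}
We first construct the action. Let $\Phi^!$ be the right adjoint of $\Phi$, and set $F_g:=\Phi^!\circ g_*\circ\Phi$. By Lemma~\ref{lem:invariant} the image of $\Phi$ is preserved by $g_*$. Hence
\begin{equation}\label{eq:fg}
\Phi\circ F_g\cong g_*\circ\Phi,\qquad F_g\circ F_{g'}\cong F_{gg'},\qquad F_1\cong\mathrm{id}.
\end{equation}
Convolving the kernels of $\Phi$ and $\Phi^!$ with the structure sheaf of the graph of the action on $X$, we get an object $\cF\in\Db(G\times Y\times Y)$. Its restriction to $\{g\}\times Y\times Y$ is a kernel of $F_g$, so its restriction to $\{(g,y)\}\times Y$ is $F_g(\cO_y)$.

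Let $U$ be the set of $g\in G$ such that $F_g$ takes every skyscraper to a skyscraper. It is open, by Lemma~\ref{lem:family} and the properness of $Y$. By~\eqref{eq:fg} it contains the identity and is closed under multiplication. So $U=G$. By Lemma~\ref{lem:family} again, $\cF$ is a line bundle on the graph of a morphism
\begin{equation*}
G\times Y\to Y,\qquad(g,y)\mapsto gy,
\end{equation*}
and $F_g(\cO_y)\cong\cO_{gy}$. This morphism is an action by~\eqref{eq:fg}.

We now have $F_g\cong g_*(-\otimes\cL_g)$ for an algebraic family of line bundles $\cL_g$ on $Y$ with $\cL_1\cong\cO_Y$. The resulting morphism from the rational variety $G$ to the abelian variety $\Pic^0(Y)$ is constant, so all $\cL_g$ are trivial. Thus $\Phi\circ g_*\cong g_*\circ\Phi$. Let $G$ act diagonally on $Z:=Y\times X$. The uniqueness of the kernel in Theorem~\ref{thm:orlov} gives
\begin{equation}\label{eq:pointwise}
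g^*\cK\cong\cK\qquad\text{for all }g\in G.
\end{equation}

It remains to choose these isomorphisms coherently. Let $a,\mathrm{pr}\colon G\times Z\to Z$ be the action and the projection, and let $\cH$ be the pushforward to $G$ of $R\mathcal{H}om(\mathrm{pr}^*\cK,a^*\cK)$. This is a perfect complex whose derived fiber at $g$ computes $\Ext^\bullet(\cK,g^*\cK)$. By~\eqref{eq:pointwise} the dimensions of these groups do not depend on $g$. Since $G$ is reduced, the cohomology sheaves of $\cH$ are locally free and commute with base change. By~\eqref{eq:simple} the zeroth one is a line bundle, and it is trivial because $\Pic(G)=0$.

As $G$ is affine, a trivializing section is a morphism $\phi\colon\mathrm{pr}^*\cK\to a^*\cK$. Each restriction $\phi_g$ is a nonzero element of a one-dimensional space containing an isomorphism, so $\phi$ is an isomorphism. Rescale it so that $\phi_1=\mathrm{id}$. The two sides of the cocycle condition differ by an automorphism of the pullback of $\cK$ to $G\times G\times Z$. By~\eqref{eq:simple} and the K\"unneth formula, this automorphism is an invertible function on $G\times G$. It is therefore constant, and its value at $(1,1)$ is $1$. So the cocycle condition holds, and Theorem~\ref{thm:elagin} applies.
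\end{proof}

The equivariant kernel defines a lift of $\Phi$ to $T$-equivariant complexes. For such complexes the isomorphisms $\Ext^j(E,F)\to\Ext^j(\Phi E,\Phi F)$ commute with $T$, so
\begin{equation}\label{eq:isometry}
\chi_\theta(\Phi E,\Phi F)=\chi_\theta(E,F)\qquad\text{for all }\theta\in\ft.
\end{equation}

\begin{corollary}\label{cor:phases}
In the situation of Proposition~\textup{\ref{prop:action}}, every vector $\theta$ positive for $X$ is positive for $Y$. Moreover, for every $y\in Y^T$,
\begin{equation*}
\min_{p\in X^T}\psi_p(\theta)\le\psi_y(\theta)\le\max_{p\in X^T}\psi_p(\theta).
\end{equation*}
\end{corollary}

\begin{proof}
Let $E=\Phi(\cO_y)$. By~\eqref{eq:point}, \eqref{eq:isometry} and the formula~\eqref{eq:lefschetz} on $X$,
\begin{equation*}
\delta_y(\theta)=\chi_\theta(E,E)=\sum_{p\in X^T}\frac{|E_p(\theta)|^2}{|\delta_p(\theta)|^2}\,\delta_p(\theta).
\end{equation*}
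The coefficients are nonnegative. If they were all zero, then~\eqref{eq:lefschetz} would give $\chi_\theta(\Phi\cO_Y,E)=0$, whereas this number equals $\chi_\theta(\cO_Y,\cO_y)=1$. So $\delta_y(\theta)$ is a nontrivial nonnegative combination of the numbers $\delta_p(\theta)$, which lie in the open right half-plane. Both claims follow.
\end{proof}

\section{Some phase computations}\label{sec:phases}

Let $X=G/P$. We look for positive vectors in the open alcove
\begin{equation*}
\mathsf{A}:=\{\theta\in\ft\mid 0<\beta(\theta)<1\text{ for all }\beta\in R^+\}.
\end{equation*}
For $\theta\in\mathsf A$ and any root $\beta$, the sign of $\sin(\pi\beta(\theta))$ is $\sgn\beta$. So by~\eqref{eq:sine} the number $\delta_p(\theta)$ is a positive multiple of $e^{\pi i\varphi_p(\theta)}$, where
\begin{equation}\label{eq:phi}
\varphi_p(\theta):=\sum_{\beta\in\Pi_p}\Bigl(\beta(\theta)-\tfrac12\sgn\beta\Bigr).
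\end{equation}
In particular, if $\theta\in\mathsf A$ and $|\varphi_p(\theta)|<\frac12$ for all $p\in X^T$, then $\theta$ is positive for $X$ and $\psi_p(\theta)=\varphi_p(\theta)$.

\subsection{Cominuscule varieties}

\begin{lemma}[cf.\ \cite{Po}]\label{lem:cominuscule}
If $X$ is a product of cominuscule varieties, then there is a positive vector $\theta_0$ such that $\psi_p(\theta_0)=0$ for all $p\in X^T$.
\end{lemma}

\begin{proof}
The numbers $\delta_p$ are multiplicative in products, so we may assume that $G$ is simple. Set $\theta_0:=\rho/h^\vee$. For $\beta\in R^+$ we have $0<(\beta,\rho)\le(\alpha_0,\rho)=h^\vee-1$, so $\theta_0\in\mathsf A$. For $p=wP$, the set $\Pi_p$ consists of the roots taking the value $1$ on $w\mu$, and all roots take values in $\{0,\pm1\}$ on $w\mu$. Hence~\eqref{eq:phi} and~\eqref{eq:coxeter} give
\begin{equation*}
\varphi_p(\theta_0)=\sum_{\beta\in R^+}\beta(w\mu)\Bigl(\beta(\theta_0)-\tfrac12\Bigr)
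=h^\vee\cdot(w\mu,\theta_0)-(w\mu,\rho)=0.\qedhere
\end{equation*}
\end{proof}

\subsection{Adjoint and coadjoint varieties}

Let $X$ be adjoint or coadjoint, with the corresponding root $\gamma_0$. The fixed points of $X$ are indexed by the roots $\gamma\in W\gamma_0$, and $\Pi_\gamma=\{\beta\in R\mid(\beta,\gamma)>0\}$.

The set $R_P^+$ is stable under $-s_{\gamma_0}$, where $s_{\gamma_0}$ is the reflection in $\gamma_0$. So $\kappa_P$ is a multiple of $\gamma_0$. The remaining positive roots are orthogonal to $\gamma_0$, so $\kappa_P(\gamma_0^\vee)=2\rho(\gamma_0^\vee)$. Thus
\begin{equation}\label{eq:index}
\kappa_P=m\gamma_0,\qquad m:=\rho(\gamma_0^\vee).
\end{equation}
Set $\eta:=\rho$ in the adjoint case and $\eta:=\rho^\vee$ in the coadjoint case.

\begin{lemma}\label{lem:adjoint}
If $x\in\ft$ is strictly dominant and $\gamma_0(x)<1$, then $\theta=(\eta-x)/m$ is positive for $X$.
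\end{lemma}

\begin{proof}
We first check that $\theta\in\mathsf A$. We have $\alpha_0(\eta)=m$. In the adjoint case this is the definition of $m$. In the coadjoint case $\gamma_0^\vee$ is the highest coroot, so both sides equal $h-1$. Therefore
\begin{equation*}
\alpha_0(\theta)=1-\alpha_0(x)/m<1.
\end{equation*}
Write $\gamma_0=\sum n_i\alpha_i$; all $n_i$ are positive. The number $n_i\alpha_i(\eta)$ is a positive integer. Indeed, it is $n_i$ in the coadjoint case, and it is the coefficient $n_i(\alpha_i,\alpha_i)/2$ of $\alpha_i^\vee$ in $\alpha_0^\vee$ in the adjoint case. So
\begin{equation*}
n_i\alpha_i(x)\le\gamma_0(x)<1\le n_i\alpha_i(\eta),
\end{equation*}
and $\alpha_i(\theta)>0$ for all $i$. This proves that $\theta\in\mathsf A$.

Now let $\gamma\in W\gamma_0$. For a root $\beta\ne\pm\gamma$, the sign of $(\beta,\gamma)$, taken in $\{0,\pm1\}$, equals $(\beta,\gamma)$ if $\gamma$ is long and $\gamma(\beta^\vee)$ if $\gamma$ is short. For $\beta=\pm\gamma$ these two expressions equal $\pm2$. Summing over $\beta\in R^+$, we get in both cases
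\begin{equation*}
\sum_{\beta\in\Pi_\gamma}\sgn\beta=\sum_{\beta\in R^+}\operatorname{sign}(\beta,\gamma)=2\gamma(\eta)-\sgn\gamma.
\end{equation*}
Together with~\eqref{eq:phi} and~\eqref{eq:index} this gives
\begin{equation*}
\varphi_\gamma(\theta)=m\gamma(\theta)-\gamma(\eta)+\tfrac12\sgn\gamma=\tfrac12\sgn\gamma-\gamma(x).
\end{equation*}
If $\gamma$ is positive, then $0<\gamma(x)\le\gamma_0(x)<1$, so $|\varphi_\gamma(\theta)|<\frac12$. The same bound holds for negative $\gamma$, since $\varphi_{-\gamma}=-\varphi_\gamma$.
\end{proof}

\section{Classification of geometric components}\label{sec:classification}

\subsection{A bound on the anticanonical weights}

\begin{proposition}\label{prop:bound}
Let $X=G/P$ be as in Theorem~\textup{\ref{thm:main}}, and let $Y$ be a geometric component of $X$, with the action of Proposition~\textup{\ref{prop:action}}. Then $Y^T$ is finite, and
\begin{equation}\label{eq:bound}
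\lambda_y(\xi)\le\kappa_P(\xi)\qquad\text{for all $y\in Y^T$ and all dominant $\xi\in\ft$.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cominuscule} and~\ref{lem:adjoint} there is a vector positive for $X$. It is positive for $Y$ by Corollary~\ref{cor:phases}, so $Y^T$ is finite. Fix $y\in Y^T$. By continuity it is enough to prove~\eqref{eq:bound} for strictly dominant $\xi$.

Suppose that $X$ is a product of cominuscule varieties, and let $\theta_0$ be as in Lemma~\ref{lem:cominuscule}. Corollary~\ref{cor:phases} gives $\psi_y(\theta_0)=0$. All vectors close to $\theta_0$ are positive for $X$, and hence for $Y$. So for small $s>0$, Lemma~\ref{lem:affine} and Corollary~\ref{cor:phases} give
\begin{equation*}
s\lambda_y(\xi)=\psi_y(\theta_0+s\xi)\le\max_{p\in X^T}\psi_p(\theta_0+s\xi)
=s\max_{w\in W}(w\kappa_P)(\xi)=s\kappa_P(\xi).
\end{equation*}
The last equality holds because $\kappa_P$ and $\xi$ are dominant.

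Suppose that $X$ is adjoint or coadjoint. Rescale $\xi$ so that $\gamma_0(\xi)=1$; then $\kappa_P(\xi)=m$ by~\eqref{eq:index}. By Lemma~\ref{lem:adjoint} the vectors $\theta_s=(\eta-s\xi)/m$ with $0<s<1$ are positive for $X$, and hence for $Y$. By Lemma~\ref{lem:affine}, the function $s\mapsto\psi_y(\theta_s)$ is affine with slope $-\lambda_y(\xi)/m$. It maps $(0,1)$ into $(-\frac12,\frac12)$, so its slope has absolute value at most $1$. Thus $\lambda_y(\xi)\le m$.
\end{proof}

\subsection{Homogeneity}

The next statement holds for an arbitrary parabolic subgroup.

\begin{proposition}\label{prop:homogeneous}
Let $P\supset B$ be a parabolic subgroup. Let $Y$ be a connected smooth projective $G$-variety such that $Y^T$ is finite and~\eqref{eq:bound} holds. Then $Y\cong G/Q$ for a parabolic subgroup $Q\supset P$.
\end{proposition}

\begin{proof}
Since $Y^T$ is finite, all tangent weights at its points are nonzero. Choose a strictly dominant cocharacter $\xi$ on which none of them vanishes. Every component of the fixed locus of $\xi$ is smooth, projective and $T$-stable. So it contains a $T$-fixed point, and its tangent space there is zero. Thus the fixed locus of $\xi$ is $Y^T$. One of the Bia\l ynicki-Birula cells~\cite{BB} of $\xi$ is open, and its fixed point $y$ satisfies
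\begin{equation}\label{eq:source}
\nu(\xi)>0\qquad\text{for all }\nu\in\Pi_y.
\end{equation}

Let $Q$ be the stabilizer of $y$. The $T$-module $\operatorname{Lie}(G)/\operatorname{Lie}(Q)$ embeds into the tangent space at $y$, so by~\eqref{eq:source} it contains no negative root. Hence $Q\supset B$, and the orbit of $y$ is a closed subvariety $G/Q\subset Y$. We can write
\begin{equation*}
\Pi_y=R_Q^+\sqcup N,
\end{equation*}
where $N$ is the multiset of weights of the normal space to this orbit.

Let $\bar\xi$ be the average of $\xi$ over $W_Q$. Since $Q$ fixes $y$, the multiset $\Pi_y$ is $W_Q$-invariant. So~\eqref{eq:source} implies that $\nu(\bar\xi)>0$ for all $\nu\in\Pi_y$. On the other hand, the roots of the Levi factor of $Q$ vanish on $\bar\xi$, because their reflections fix $\bar\xi$. It follows that $\bar\xi$ is dominant, and that
\begin{equation*}
\lambda_y(\bar\xi)=2\rho(\bar\xi)+\sum_{\nu\in N}\nu(\bar\xi),
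\qquad
\kappa_P(\bar\xi)=2\rho(\bar\xi)-\sum_{\beta\in R^+\setminus R_P^+}\beta(\bar\xi).
\end{equation*}
The inequality~\eqref{eq:bound} for $\bar\xi$ therefore reads
\begin{equation*}
\sum_{\nu\in N}\nu(\bar\xi)+\sum_{\beta\in R^+\setminus R_P^+}\beta(\bar\xi)\le0.
\end{equation*}
Each term of the first sum is positive, and each term of the second is nonnegative. Hence $N$ is empty. The closed orbit $G/Q$ is then also open, so it is all of $Y$. Moreover, every root in $R^+\setminus R_P^+$ vanishes on $\bar\xi$, and so does not lie in $R_Q^+$. Thus $R_Q^+\subset R_P^+$, which means that $Q\supset P$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
We may assume that $G$ is simply connected and $P\supset B$. If $Y$ is a geometric component of $X$, then $Y\cong G/Q$ with $Q\supset P$ by Propositions~\ref{prop:bound} and~\ref{prop:homogeneous}. Conversely, for $Q\supset P$ the projection $\pi\colon G/P\to G/Q$ is a fibration in flag varieties. So $\pi_*\cO\cong\cO$, and $\pi^*$ is fully faithful. Finally, if $X$ has Picard rank one, then $P$ is maximal, and $Q$ is $P$ or $G$.
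\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Geometric decompositions}

\begin{corollary}
Let $X$ be a cominuscule, adjoint or coadjoint variety of Picard rank one. Suppose that there is a semiorthogonal decomposition
\begin{equation*}
\Db(X)=\langle\Db(Y_1),\dots,\Db(Y_r)\rangle
\end{equation*}
with $r\ge2$, where the $Y_j$ are connected smooth projective varieties. Then all $Y_j$ are points, so the decomposition is a full exceptional collection.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} each $Y_j$ is a point or is isomorphic to $X$. The second case is impossible, because the ranks of the groups $K_0(Y_j)$ are positive and add up to the finite rank of $K_0(X)$.
\end{proof}

In particular, for $n\ge3$ and $0<k<n$, the decomposition of the motive of $\Gr(k,n)$ mentioned in the introduction has no counterpart for derived categories.

The following example shows that Theorem~\ref{thm:main} does not extend to all homogeneous varieties.

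\begin{example}\label{ex:flags}
Let $X=\mathrm{SL}_5/B$, and let $\cL(\lambda)$ be the line bundle of weight $\lambda$. In the usual coordinates $\rho=(4,3,2,1,0)$. Each of the vectors $\rho+\alpha_i$ and $\rho+\alpha_i-\alpha_j$ with $i\ne j$ has two equal entries, while $\rho-\alpha_i=s_{\alpha_i}\rho$. By the Borel--Bott--Weil theorem,
\begin{equation*}
\cL(\alpha_1),\ \cL(\alpha_2),\ \cL(\alpha_3),\ \cL(\alpha_4),\ \cO[1]
\end{equation*}
is a strong exceptional collection. Its first four objects are mutually orthogonal, and each has a one-dimensional space of morphisms to the last. So it generates the derived category of a quiver of type $\widetilde D_4$. By~\cite{GL} this is the derived category of the projective line with three orbifold points of order two, which contains $\Db(\PP^1)$. Thus $\PP^1$ is a geometric component of $X$, although it is not homogeneous under $\mathrm{SL}_5$.
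\end{example}

\subsection{Fractional Calabi--Yau components}

Recall that a category with a Serre functor $\bS$ is \textbf{fractional Calabi--Yau} if $\bS^q$ is isomorphic to a shift for some $q>0$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cy}}]
Every exceptional object of $\Db(X)$ has a $G$-equivariant structure, which is unique because $G$ has no characters~\cite[Lemma~2.2]{Po}. Let $M(\theta)$ be the upper unitriangular matrix with entries $\chi_\theta(E_i,E_j)$, and let $M(\theta)^*$ be its conjugate transpose. Set
\begin{equation*}
C(\theta):=M(\theta)^{-1}M(\theta)^*,\qquad
H(\theta):=M(\theta)+M(\theta)^*=M(\theta)\bigl(1+C(\theta)\bigr).
\end{equation*}

We first show that $C(\theta)$ has finite order. Mutations through the $E_i$ can be performed equivariantly. So the class of any equivariant object $E$ of $\cA$ is a combination of the classes $[E_i]$ with coefficients in the representation ring of $G$; compare~\cite[Lemma~2.1]{Po}. Let $v(E)\in\CC^r$ be the vector of values of these coefficients at $t_\theta$. Then
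\begin{equation*}
\chi_\theta(E,F)=v(E)^*M(\theta)v(F).
\end{equation*}
Let $\bS$ be the Serre functor of $\cA$, and let $E\in\cA$ be exceptional. Then $\bS E$ is exceptional too, and the one-dimensional $G$-module $\Hom(E,\bS E)$ is trivial. For every equivariant $F\in\cA$, the composition pairing
\begin{equation*}
\Ext^{-j}(F,\bS E)\otimes\Ext^j(E,F)\to\Hom(E,\bS E)
\end{equation*}
is perfect and equivariant. Hence $\chi_\theta(F,\bS E)=\overline{\chi_\theta(E,F)}$, that is, $v(\bS E)=C(\theta)v(E)$. The object $\bS^qE_i$ is a shift of $E_i$, and by uniqueness the equivariant structures agree. Therefore $C(\theta)^{2q}=1$ for all $\theta$.

The characteristic polynomial of $C(\theta)$ thus takes finitely many values. It is continuous in $\theta$, so it is constant. In particular, $\det H(\theta)=\det(1+C(\theta))$ does not depend on $\theta$.

Now let $\theta$ be positive for $X$. For $u\in\CC^r$ and $p\in X^T$ set $u(p):=\sum_iu_i(E_i)_p(\theta)$. By~\eqref{eq:lefschetz},
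\begin{equation*}
u^*H(\theta)u=2\sum_{p\in X^T}\frac{|u(p)|^2}{|\delta_p(\theta)|^2}\operatorname{Re}\delta_p(\theta)\ge0.
\end{equation*}
If equality holds, then all $u(p)$ vanish. In that case~\eqref{eq:lefschetz} gives $M(\theta)u=0$, so $u=0$. Thus $H(\theta)$ is positive definite. Its determinant is constant and $\ft$ is connected, so $H(0)$ is positive definite as well. This is the Gram matrix of the symmetrized Euler form on $K_0(\cA)$. A positive definite integral lattice generated by vectors of square $2$ is a sum of root lattices of types $A$, $D$, $E$, which proves the first claim.

Finally, let $X$ be a product of cominuscule varieties. By Lemma~\ref{lem:cominuscule} all the numbers $\delta_p(\theta_0)$ are real. So $M(\theta_0)$ is Hermitian by~\eqref{eq:lefschetz}, and $C(\theta_0)=1$. Then $C(0)$ is unipotent and of finite order, hence equal to $1$. So the unitriangular matrix $M(0)=(\chi(E_i,E_j))$ is symmetric, and it is the identity matrix.
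\end{proof}

\begin{corollary}
On a compact Hermitian symmetric space, a strong exceptional collection generates a fractional Calabi--Yau subcategory if and only if it is completely orthogonal.
\end{corollary}

\begin{proof}
For a strong collection $\chi(E_i,E_j)=\dim\Hom(E_i,E_j)$, so the ``only if'' part follows from Theorem~\ref{thm:cy}. The Serre functor of a completely orthogonal collection is the identity.
\end{proof}

\end{document}
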